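\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\e}{\operatorname{\mathbb{E}}}
\newcommand{\pr}{\operatorname{\mathbb{P}}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{On random simplices in nested convex bodies:\\ an elementary proof of Rademacher's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rademacher proved that enlarging a convex body cannot decrease the expected volume of a random simplex in dimensions 1 and 2, but can in every dimension $d\geq 4$. We give a short, self-contained proof that needs no symmetrization and no formula for random simplices in a ball. The counterexample comes from a cube and is verified by adding the cofactors of a random determinant one at a time. Separately, we give a proof by hand of the counterexample in dimension 3, which Kunis, Reichenwallner and Reitzner established with a computer.
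\end{abstract}

\section{Introduction}

Choose $d+1$ independent uniform points in a convex body $K\subseteq\RR^d$ and write $V_K$ for the volume of the simplex they span. Meckes \cite{Meckes} asked whether $\e(V_K)$ can only grow when $K$ is enlarged. He also asked whether this is true up to a factor $c^d$. That weaker statement is equivalent to the slicing conjecture \cite[Appendix]{Rademacher}, now a theorem of Klartag and Lehec \cite{KL}. The answer to the first question depends on the dimension:

\begin{theorem}[Rademacher \cite{Rademacher}]\label{thm:main}
For $d\in\{1,2\}$, all convex bodies $K\subseteq L\subseteq\RR^d$ satisfy
\[
\e(V_K)\leq \e(V_L).
\]
For every $d\geq 4$, some pair of convex bodies $K\subseteq L\subseteq\RR^d$ satisfies
\[
\e(V_K)>\e(V_L).
\]
\end{theorem}

In this work we give an elementary proof of Theorem \ref{thm:main}. The counterexample for $d\geq4$ is as follows: $L$ is a cube with a very flat pyramid attached to one facet, and $K$ is $L$ with the tip of the pyramid cut off.

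We keep Rademacher's overall plan, which is to compare a random simplex with one that has a fixed vertex. We also keep his idea of fixing that vertex at the center of a symmetric body that has been cut in half. What changes is how the comparisons are proved.

For $d\geq4$, the proof in \cite{Rademacher} uses a half-ball. It combines the Blaschke--Groemer inequality, Miles's two formulas for random simplices in a ball, and estimates for ratios of volumes of balls. Reichenwallner and Reitzner \cite{RR} take the same route in their work on higher moments. We use a half-cube, which is an affine image of the cube, so no extremal inequality is needed. It remains to show that freeing a vertex fixed at the center of the cube more than doubles the expected volume. A one-dimensional inequality, applied $d$ times, shows that the gain is at least $\frac43\cdot\frac65\dotsm\frac{2d+2}{2d+1}$ (Lemma \ref{lem:cube}). This is the main new step.

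For $d=2$, the simplex with a fixed vertex is handled in \cite{Rademacher} by a compactness argument, Steiner symmetrization, Blaschke's shaking and Busemann's random simplex inequality. We replace all four by one application of H\"older's inequality (Lemma \ref{lem:plane}). The same H\"older argument appears in a proof of the planar Busemann inequality by Lepsveridze and Sol\'e-Pi \cite[Section 3]{LS}. Finally, in place of Crofton's differential formula, we just count the random points that fall in $L\setminus K$ (Lemma \ref{lem:criterion}).

Theorem \ref{thm:main} says nothing about $d=3$. That case was settled later:

\begin{theorem}[Kunis, Reichenwallner and Reitzner \cite{KRR}]\label{thm:three}
Some pair of convex bodies $K\subseteq L\subseteq\RR^3$ satisfies $\e(V_K)>\e(V_L)$.
\end{theorem}

Their proof uses Buchta and Reitzner's evaluation of $\e(V_K)$ for a tetrahedron \cite{BR}, thirteen even moments, and a polynomial of degree 26 found by computer. In Section \ref{sec:three} we show by hand that a circular cone gives a counterexample. That section is a supplement and is not used for Theorem \ref{thm:main}.

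\section{Preliminaries}

A convex body is a compact convex set with non-empty interior. Random points in a set are always uniform and independent. For $z\in\RR^d$ and $X_1,\dotsc,X_d$ random in $K$, let
\[
V_{K,z}=\vol\conv(z,X_1,\dotsc,X_d).
\]
An invertible affine map, applied to $K$ and $z$, multiplies $\e(V_K)$, $\e(V_{K,z})$ and $\vol K$ by the same factor. Both expectations are averages of a continuous function over a power of $K$, so they are continuous in $z$ and in $K$ (for the Hausdorff metric). Recall that $d!\vol\conv(x_0,\dotsc,x_d)$ is the absolute value of the determinant with rows $(x_i,1)$.

As in \cite{Rademacher}, the planar case uses the following classical bound. For completeness we include a short proof in Section \ref{sec:blaschke}.

\begin{theorem}[Blaschke \cite{Blaschke}]\label{thm:blaschke}
Every convex body $K\subseteq\RR^2$ satisfies $\e(V_K)\leq\frac1{12}\vol K$.
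\end{theorem}

\section{Proofs}

\subsection{Proof of Theorem \ref{thm:main}}

We start with a variant of Rademacher's criterion for monotonicity.

\begin{lemma}\label{lem:criterion}
Fix the dimension $d$.
\begin{enumerate}
\item[(a)] If $\e(V_K)\leq\e(V_{K,z})$ for every convex body $K$ and every $z\notin K$, then $K\mapsto\e(V_K)$ is non-decreasing under inclusion.
\item[(b)] If $\e(V_M)>\e(V_{M,x})$ for some convex body $M$ and some boundary point $x$ of $M$, then there are convex bodies $K\subseteq L$ with $\e(V_K)>\e(V_L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K\subsetneq L$ be convex bodies, let $p=\vol(L\setminus K)/\vol L$, and let $Z$ be random in $L\setminus K$. Among $d+1$ random points of $L$, exactly one lies outside $K$ with probability $(d+1)p+O(p^2)$, and more than one with probability $O(p^2)$. Hence
\begin{equation}\label{equ:expansion}
\e(V_L)-\e(V_K)=(d+1)\,p\,\bigl(\e(V_{K,Z})-\e(V_K)\bigr)+O(p^2\vol L),
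\end{equation}
with an implied constant that depends only on $d$.

(a) Place the origin in the interior of $K$. The bodies $L\cap tK$, $t\geq1$, grow from $K$ to $L$ with continuously varying volume. So for every $n$ there is a chain of convex bodies from $K$ to $L$ with $n$ steps, each adding the same volume. Each step has $p=O(1/n)$, and by \eqref{equ:expansion} it lowers the expected volume by at most $O(1/n^2)$. Sum over the steps and let $n\to\infty$.

(b) Take $z\notin M$ so close to $x$ that $L=\conv(M\cup\{z\})$ satisfies $\e(V_L)>\e(V_{L,z})$. Take a linear function $\ell$ with $\ell(z)>\max_M\ell$, and let $K=L\cap\{\ell\leq\ell(z)-\delta\}$. As $\delta\downarrow0$, the cap $L\setminus K$ shrinks to $z$ and $p\to0$. The right-hand side of \eqref{equ:expansion}, divided by $(d+1)p$, therefore tends to $\e(V_{L,z})-\e(V_L)<0$.
\end{proof}

The next lemma, together with Theorem \ref{thm:blaschke}, verifies condition (a) in the plane.

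\begin{lemma}\label{lem:plane}
If $K\subseteq\RR^2$ is a convex body and $z\notin K$, then
\[
\e(V_{K,z})\geq\frac{8}{9\pi^2}\vol K.
\]
\end{lemma}

\begin{proof}
We may assume that $z=0$ and $K\subseteq\{(x,y):y>0\}$. After rescaling the two axes we may also assume that $\vol K=1$ and $\int_K y\,dx\,dy=1$. Write points as $(sy,y)$, so that the area element is $y\,dy\,ds$. Then $K$ is described by $\alpha(s)\leq y\leq\beta(s)$, where $s$ ranges over a bounded interval. All integrals below are over this interval. With $g=(\beta^3-\alpha^3)/3$, our normalizations read
\[
\int(\beta^2-\alpha^2)\,ds=2,\qquad \int g\,ds=1.
\]
Let $G$ be the distribution function of the density $g$. The triangle with vertices $0$, $(sy,y)$, $(s'y',y')$ has area $\frac12yy'\abs{s-s'}$, so
\[
\e(V_{K,0})=\frac12\iint\abs{s-s'}\,g(s)g(s')\,ds\,ds'=\int G(1-G)\,ds.
\]
Since $t\mapsto t^{2/3}$ is subadditive, $\beta^2-\alpha^2\leq(3g)^{2/3}$. H\"older's inequality now gives
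\[
2\leq\int(3g)^{2/3}\,ds
\leq\left(\int G(1-G)\,ds\right)^{1/3}\left(\int\frac{3g\,ds}{\sqrt{G(1-G)}}\right)^{2/3}.
\]
The last integral equals $3\int_0^1 du/\sqrt{u(1-u)}=3\pi$. Cubing gives $8\leq9\pi^2\,\e(V_{K,0})$.
\end{proof}

Condition (b) will come from the following inequality.

\begin{lemma}\label{lem:cube}
The cube $C=[-1,1]^d$ satisfies
\[
\e(V_C)\geq\frac43\cdot\frac65\dotsm\frac{2d+2}{2d+1}\;\e(V_{C,0}).
\]
\end{lemma}

\begin{proof}
Let $X_0,\dotsc,X_d$ be random in $C$. In the matrix with rows $(X_i,1)$, let $\lambda_i=\pm\det(X_j:j\neq i)$ be the cofactor of the last entry of row $i$. Put $S_k=\lambda_0+\dotsb+\lambda_k$. Then
\[
\e\abs{S_0}=d!\,\e(V_{C,0}),\qquad \e\abs{S_d}=d!\,\e(V_C),
\]
so it is enough to show that
\begin{equation}\label{equ:step}
\e\abs{S_k}-\e\abs{S_{k-1}}\geq\frac{\e\abs{S_k}}{2(k+1)}\qquad\text{for $1\leq k\leq d$.}
\end{equation}

Fix all the points except $X_k$. Then $a=\lambda_k$ is a constant, while $W=S_{k-1}$ is a linear function of $X_k$. Thus $W$ is a sum of independent centered uniform variables. Unless $W\equiv0$, it has an even density that is non-increasing on $[0,\infty)$. Indeed, if $f$ is such a density, then so is $t\mapsto\frac1{2b}\int_{t-b}^{t+b}f$, because $f(t+b)\leq f(t-b)$ for $t,b\geq0$. In either case $H(t)=\pr(\abs W\leq t)$ is concave on $[0,\infty)$. Averaging over $W$ and $-W$ gives
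\[
\e\abs{a+W}=\e\max(\abs a,\abs W),\qquad \e\bigl(a\sgn(a+W)\bigr)\leq\abs a\,H(\abs a).
\]
Therefore
\[
\e\abs{a+W}-\e\abs W=\int_0^{\abs a}H(t)\,dt\geq\frac12\abs a\,H(\abs a)\geq\frac12\e\bigl(a\sgn(a+W)\bigr).
\]
Now average over the fixed points:
\[
\e\abs{S_k}-\e\abs{S_{k-1}}\geq\frac12\e(\lambda_k\sgn S_k).
\]
Exchanging $X_i$ and $X_j$ exchanges $\lambda_i$ and $\lambda_j$ and then reverses the signs of all the cofactors. So the $k+1$ numbers $\e(\lambda_i\sgn S_k)$, $0\leq i\leq k$, are equal. Their sum is $\e\abs{S_k}$, and \eqref{equ:step} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $d=1$, $\e(V_K)$ is a third of the length of $K$. For $d=2$, we have $\frac1{12}<\frac8{9\pi^2}$, so Theorem \ref{thm:blaschke} and Lemma \ref{lem:plane} show that Lemma \ref{lem:criterion}(a) applies.

For $d\geq4$, let $M=[-1,1]^{d-1}\times[0,1]$, which has the origin on its boundary. This is an affine image of $C$ with half the volume, so $\e(V_M)=\frac12\e(V_C)$. Multiplying a random point of $M$ by a random sign gives a random point of $C$, and such signs do not affect $\abs{\det(X_1,\dotsc,X_d)}$. So $\e(V_{M,0})=\e(V_{C,0})$. By Lemma \ref{lem:cube},
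\[
\frac{\e(V_M)}{\e(V_{M,0})}\geq\frac12\cdot\frac43\cdot\frac65\cdot\frac87\cdot\frac{10}9=\frac{64}{63}>1,
\]
and Lemma \ref{lem:criterion}(b) applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:blaschke}}\label{sec:blaschke}

The reduction to a triangle is the known argument of sliding a vertex; compare \cite{DL,CCG}.

\begin{proof}[Proof of Theorem \ref{thm:blaschke}]
By continuity and scaling, let $K$ be a polygon of area 1. Suppose it has at least four vertices, and let $a,v,b$ be consecutive ones. Put $a,b$ on the horizontal axis and $v$ above it. The map $\phi_t(x,y)=(x+t\max(y,0),y)$ preserves area and slides $v$ horizontally. The polygon $\phi_t(K)$ stays convex until $v$ reaches the extension of the other edge at $a$ or at $b$. This happens in both directions, as those edges are not horizontal, and at both extreme positions a vertex disappears. The area of a triangle with vertices $\phi_t(x_0),\phi_t(x_1),\phi_t(x_2)$ is the absolute value of an affine function of $t$. Hence $\e(V_{\phi_t(K)})$ is convex in $t$ and is largest at an extreme position. By induction we may assume that $K$ is a triangle.

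Put a vertex of $K$ at the origin. A random point is $X_i=r_iP_i$, where $r_i$ has density $2r$ on $[0,1]$ and $P_i$ lies an independent uniform fraction $s_i$ of the way along the opposite side. The triangle $\conv(0,X_i,X_j)$ has area $A_{ij}=r_ir_j\abs{s_i-s_j}$. If the points are labeled so that $s_0<s_1<s_2$, then $V_K=\abs D$, where $D=A_{02}-A_{01}-A_{12}$ has mean zero. So $\e(V_K)=2\e\max(D,0)$. Moreover, $D>0$ exactly when one of the points lies inside the triangle spanned by the origin and the other two.

Return to the unsorted points. There are three choices for the inner one. Given the other two, spanning area $A$ with the origin, it falls in their triangle with probability $A$, and then $V_K$ has mean $A/3$. Thus
\[
\e(V_K)=2\e(A^2)=2\cdot\frac12\cdot\frac12\cdot\frac16=\frac1{12}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:three}}\label{sec:three}

Here we quote three known facts.
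\begin{itemize}
\item (Vitale \cite{Vitale}) If $X_1,X_2,X_3$ are independent copies of a bounded random vector $X$ in $\RR^3$, then $\e\abs{\det(X_1,X_2,X_3)}=6\vol Z$, where $Z$ is the compact convex set with support function $\theta\mapsto\e\max(\theta\cdot X,0)$.
\item (Urysohn, see \cite{Schneider}) A convex body in $\RR^3$ of mean width $w$ has volume at most $\pi w^3/6$.
\item (\cite[Theorem 8.2.3]{SW}) A random triangle in the unit disk has expected area $35/(48\pi)$.
\end{itemize}
The set $Z$ has width $\e\abs{\theta\cdot X}$ in the unit direction $\theta$, so its mean width is $\frac12\e\norm X$. The first two facts therefore give a bound of the kind studied in \cite{Vitale}:
\begin{equation}\label{equ:urysohn}
\e\abs{\det(X_1,X_2,X_3)}\leq\frac\pi8\bigl(\e\norm X\bigr)^3.
\end{equation}

\begin{lemma}\label{lem:four}
Let $r_0,\dotsc,r_3$ be independent with density $3r^2$ on $[0,1]$, and let $R_i=\prod_{j\neq i}r_j$. If $a_0+\dotsb+a_3=0$, then
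\[
\e\Bigl\lvert\sum_i a_iR_i\Bigr\rvert\geq\frac{297}{1568}\cdot\frac14\sum_i\abs{a_i}.
\]
\end{lemma}

\begin{proof}
Normalize so that $\sum\abs{a_i}=4$. The left-hand side is convex, even and symmetric in $a$. So it does not increase if we replace the positive entries by their average and the other entries by theirs. This leaves the two cases $a=(1,1,-1,-1)$ and $a=(2,-\frac23,-\frac23,-\frac23)$.

The variables $t_j=-\log r_j$ are exponential with rate 3. Weighting by $r_j/\e(r_j)=\frac43r_j$ changes the rate of $t_j$ to 4. Let $\Omega$ be the event $\sum a_jt_j>0$, and let $p_i$ be its probability when $t_i$ has rate 3 and the other three have rate 4. As $\sum a_iR_i$ has mean zero,
\[
\e\Bigl\lvert\sum_i a_iR_i\Bigr\rvert\geq2\sum_i a_i\e(R_i\mathbf 1_\Omega)=\frac{27}{32}\sum_i a_ip_i.
\]
It is enough to check that $\sum a_ip_i\geq\frac{11}{49}$.

In the first case, a sum of independent exponentials with rates 3 and 4 exceeds $t$ with probability $4e^{-3t}-3e^{-4t}$. Hence $p_0=p_1=4(\frac47)^2-3(\frac12)^2=\frac{109}{196}$ and $p_2=p_3=\frac{87}{196}$, which gives $\sum a_ip_i=\frac{11}{49}$.

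In the second case, $\Omega$ is the event $t_0>(t_1+t_2+t_3)/3$. Hence $p_0=(\frac45)^3$ and $p_1=p_2=p_3=\frac9{13}(\frac34)^2$, which gives $\sum a_ip_i=2(\frac{64}{125}-\frac{81}{208})>0.24>\frac{11}{49}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Let $M$ be the cone over the unit disk with apex $(0,0,h)$, where $h=\sqrt{3/2}$. A random point of $M$ is $X=(ru,h(1-r))$, where $u$ is random in the disk and $r$ is independent of $u$ with density $3r^2$. So $\e\norm X^2=\frac3{10}+\frac{h^2}{10}=\frac9{20}$. Given the direction of $X$, its length has density proportional to $\rho^2$ on an interval $[0,\rho_0]$, and then its squared mean is $\frac{15}{16}$ of its mean square. By Jensen's inequality, $(\e\norm X)^2\leq\frac{15}{16}\cdot\frac9{20}=\frac{27}{64}$. Now \eqref{equ:urysohn} gives
\[
6\e(V_{M,0})\leq\frac{81\sqrt3\,\pi}{4096}.
\]

Next take four random points of $M$. After a column operation, $6V_M/h$ is the absolute value of the determinant with rows $(r_iu_i,r_i,1)$. Expanding along the last column, we get $6V_M=h\abs{\sum a_iR_i}$, where the $a_i$ are the cofactors of the last column of the matrix with rows $(u_i,1,1)$. They are independent of the $r_j$, and they sum to zero because that matrix has two equal columns. Each $\abs{a_i}$ is twice the area of a random triangle in the disk. By Lemma \ref{lem:four},
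\[
6\e(V_M)\geq\sqrt{\frac32}\cdot\frac{297}{1568}\cdot\frac{35}{24\pi}.
\]
Dividing the two bounds,
\[
\frac{\e(V_M)}{\e(V_{M,0})}\geq\frac{880}{63\sqrt2\,\pi^2}>1,
\]
since $63\sqrt2\,\pi^2<63\cdot1.415\cdot9.87<879.9$. Lemma \ref{lem:criterion}(b) finishes the proof.
\end{proof}

\section{Discussion}

We close with three questions suggested by the proofs.
\begin{enumerate}
\item (One counterexample) For $d=3$ the product in Lemma \ref{lem:cube} is $64/35<2$, which is why we changed to a cone. Is there an equally short argument that covers all $d\geq3$ at once?

\item (The plane) Can one prove $\e(V_K)\leq\e(V_{K,z})$ for $z\notin K\subseteq\RR^2$ directly, without comparing each side with the area of $K$?

\item (Symmetric bodies) By Brunn's theorem on parallel sections, the function $H$ in the proof of Lemma \ref{lem:cube} is concave for every convex body symmetric about the origin. So the lemma holds for all such bodies, with equality when $d=1$. What is the best constant for $d\geq2$?
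\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Blaschke}
W.~Blaschke.
\"Uber affine Geometrie XI: L\"osung des ``Vierpunktproblems'' von Sylvester aus der Theorie der geometrischen Wahrscheinlichkeiten.
\emph{Leipziger Berichte}, 69:436--453, 1917.

\bibitem{BR}
C.~Buchta and M.~Reitzner.
The convex hull of random points in a tetrahedron: Solution of Blaschke's problem and more general results.
\emph{J. Reine Angew. Math.}, 536:1--29, 2001.

\bibitem{CCG}
S.~Campi, A.~Colesanti, and P.~Gronchi.
A note on Sylvester's problem for random polytopes in a convex body.
\emph{Rend. Istit. Mat. Univ. Trieste}, 31:79--94, 1999.

\bibitem{DL}
L.~Dalla and D.~G. Larman.
Volumes of a random polytope in a convex set.
In \emph{Applied Geometry and Discrete Mathematics}, pages 175--180. Amer. Math. Soc., 1991.

\bibitem{KL}
B.~Klartag and J.~Lehec.
Affirmative resolution of Bourgain's slicing problem using Guan's bound.
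\emph{Geom. Funct. Anal.}, 35, 2025.

\bibitem{KRR}
S.~Kunis, B.~Reichenwallner, and M.~Reitzner.
Monotonicity of the sample range of 3-D data: Moments of volumes of random tetrahedra.
arXiv:1612.01893, 2016.

\bibitem{LS}
S.~Lepsveridze and O.~Sol\'e-Pi.
On the geodesic midrange crossing constant.
arXiv:2605.16700, 2026.

\bibitem{Meckes}
M.~Meckes.
Monotonicity of volumes of random simplices.
In \emph{Recent Trends in Convex and Discrete Geometry}, 2006.

\bibitem{Rademacher}
L.~Rademacher.
On the monotonicity of the expected volume of a random simplex.
\emph{Mathematika}, 58:77--91, 2012. arXiv:1008.3944.

\bibitem{RR}
B.~Reichenwallner and M.~Reitzner.
On the monotonicity of the moments of volumes of random simplices.
\emph{Mathematika}, 62:949--958, 2016.

\bibitem{Schneider}
R.~Schneider.
\emph{Convex Bodies: The Brunn--Minkowski Theory}.
Cambridge University Press, second edition, 2014.

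\bibitem{SW}
R.~Schneider and W.~Weil.
\emph{Stochastic and Integral Geometry}.
Springer, 2008.

\bibitem{Vitale}
R.~A. Vitale.
Expected absolute random determinants and zonoids.
\emph{Ann. Appl. Probab.}, 1(2):293--300, 1991.

\end{thebibliography}

\end{document}
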